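# Short proofs of entropy rigidity for surfaces in quasi-Fuchsian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glorieux proved two rigidity theorems for the entropy of an invariant disk in $\mathbb H^3$. One concerns Fuchsian groups and arbitrary disks, the other quasi-Fuchsian groups and negatively curved disks. We give short proofs of both at full strength. The first follows from a differential inequality in polar coordinates, which uses no dynamics and gives an explicit entropy gap. The second, both the inequality and its equality case, follows from the almost everywhere differentiability of a monotone function.

## 1. Introduction

### The theorems

Let $\Gamma<\operatorname{Isom}(\mathbb H^3)$ be a quasi-Fuchsian group, isomorphic to the fundamental group of a closed surface of genus at least two. It is convex cocompact, and its limit set $\Lambda$ is a Jordan curve. Put $M=\mathbb H^3/\Gamma$.

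Let $\Sigma\subset\mathbb H^3$ be a smoothly embedded $\Gamma$-invariant disk. The surface $S=\Sigma/\Gamma$ is compact, since its fundamental group is not free. In particular, $\Sigma$ is closed in $\mathbb H^3$.

Write $d$ for the distance of $\mathbb H^3$ and $d_\Sigma\ge d$ for the intrinsic distance of $\Sigma$. The volume entropy $h$ of $\Sigma$ and the critical exponent $\delta$ of $\Gamma$ are the exponential growth rates in $R$ of
$$\#\{\gamma: d_\Sigma(x,\gamma x)\le R\}\qquad\text{and}\qquad \#\{\gamma: d(x,\gamma x)\le R\}.$$
Thus $0<h\le\delta$.

**Theorem A** ([G, Theorems 1.1 and 1.2]). *Suppose that $\Gamma$ is Fuchsian, with invariant totally geodesic plane $P$. Then $h\le\delta=1$, with equality if and only if $\Sigma=P$.*

Now suppose that $\Sigma$ is negatively curved. Let $\phi_t$ be its geodesic flow, let $c_v$ be the geodesic with initial unit vector $v$, and set
$$a(v,t)=d\big(c_v(0),c_v(t)\big).$$
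This subadditive cocycle descends to $T^1S$. Let $m$ be the Bowen–Margulis probability measure on $T^1S$, which is ergodic. By Kingman's theorem, for $m$-almost every $v$,
$$\lim_{t\to\infty}\frac{a(v,t)}t=I:=\inf_{t>0}\frac1t\int a(\cdot,t)\,dm. \tag{1}$$
The number $I$ is the *geodesic intersection* of $\Sigma$ and $\mathbb H^3$. The marked length spectra are
$$\ell_\Sigma(\gamma)=\lim_n \frac{d_\Sigma(x,\gamma^nx)}n,\qquad \ell_M(\gamma)=\lim_n \frac{d(x,\gamma^nx)}n .$$

**Theorem B** ([G, Theorem 1.3]). *If $\Sigma$ is negatively curved, then $h\le I\delta$. Equality holds if and only if $\ell_M=k\ell_\Sigma$ for some constant $k>0$, and then $k=I$.*

**Corollary C** ([G, Corollary 1.4]). *If $\Sigma$ is negatively curved, then $h=\delta$ if and only if $\Gamma$ is Fuchsian and $\Sigma$ is its invariant plane.*

### Previous proofs

Glorieux [G] proves Theorem A by projecting $\Sigma$ to a weighted metric on $P$. He controls the geodesics of that metric by a case analysis in hyperbolic trigonometry. He then applies Kifer's large deviation theorem [Ki] and the uniqueness of the measure of maximal entropy. After the projection, one could instead invoke the formula of Katok, Knieper and Weiss [KKW] for the derivative of entropy.

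His proof of Theorem B follows Knieper [Kn]. A covering argument gives the inequality. The equality case passes through a recurrence lemma, the equivalence of two Patterson–Sullivan measures, the proportionality of two geodesic currents, the Hölder equivalence of two boundary metrics, and cross-ratios.

Kao [Ka] reproved Theorem B, and extended it to immersions, using thermodynamic formalism. Cantrell and Tanaka [CT, Theorem 1.2], building on Furman [Fu], proved the analogous inequality and equality case for general pairs of hyperbolic metrics on a hyperbolic group. Their proof uses the regularity of the Manhattan curve. Fricker and Furman [FF] showed that proportional spectra force $\Gamma$ to be Fuchsian. We use none of these results.

### What is new

The contribution is the two proofs, together with the explicit bound (3) below.

* **Theorem A is proved by calculus.** We keep Glorieux's projection to $P$ and replace everything after it by a differential inequality for the sublevel sets of one explicit function. No geodesic flow, boundary measure or ergodic theorem appears, and we never examine the geodesics of the weighted metric.
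* **Theorem B is read off a single typical orbit.** Earlier proofs compare the two Patterson–Sullivan measures after assuming equality. We differentiate one against the other at the outset. This shows that $a(v,t)-(h/\delta)t$ is almost surely either bounded or divergent to $+\infty$. The first alternative gives proportional spectra and the second gives strict inequality. There is no separate proof of the inequality, and no comparison of currents, boundary metrics or cross-ratios. Thermodynamic formalism is not needed either.

The ingredients of the second proof are classical. Differentiating a boundary map goes back to Mostow; see [Ag] for the circle. Lemma 1 uses the dense orbit arguments of Gottschalk–Hedlund and Livšic (see [KH]), and its equivalence (b)⇔(c) is known [Fu, CT]. Lemma 2 is a form of Sullivan's shadow lemma [Su]. The final return time argument is a version of Kesten's lemma [Ke]. All three are proved here.

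## 2. Proof of Theorem A

If $\Sigma=P$, then $h=\delta=1$. Assume that $\Sigma\neq P$. We must show that $h<1$.

We have $P\not\subset\Sigma$, since otherwise $P$ would be open and closed in $\Sigma$. So the continuous invariant function $d(\cdot,\Sigma)$ is positive somewhere on $P$. Using a small bump function on $P/\Gamma$, choose a smooth invariant function $w\not\equiv0$ on $P$ with
$$0\le w\le1,\qquad |\nabla w|\le 1,\qquad 1+w\le\cosh d(\cdot,\Sigma).$$

Let $p:\mathbb H^3\to P$ be the orthogonal projection and $\tau$ the signed distance to $P$. The metric of $\mathbb H^3$ is $d\tau^2+\cosh^2(\tau)\,g_P$. For $z\in\Sigma$ we have $|\tau(z)|\ge d(p(z),\Sigma)$. Hence every path $\sigma$ in $\Sigma$ satisfies
$$\operatorname{length}(\sigma)\ \ge\ \int_{p\circ\sigma}(1+w)\,ds. \tag{2}$$

Fix $x\in\Sigma$, put $o=p(x)$, and let $D\ni o$ be a compact fundamental polygon for $\Gamma$ in $P$. We call its translates *tiles*. Let $\bar w\in(0,1]$ be the mean of $w$ over $D$, and set
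$$L=3\operatorname{diam}D,\qquad \varepsilon=\bar w\,e^{-L}\in(0,1).$$
We prove that
$$h\le\frac1{\sqrt{1+\varepsilon^2}}. \tag{3}$$

**Step 1: a lower bound for distances.** In polar coordinates about $o$, the metric of $P$ is $dr^2+\sinh^2(r)\,d\theta^2$. Define
$$u(r,\theta)=\int_0^r\big(1+\varepsilon w(s,\theta)\big)\,ds .$$
This function is continuous, vanishes at $o$, and is smooth elsewhere. We have $\partial_ru=1+\varepsilon w$. Since $|\partial_\theta w(s,\theta)|\le\sinh s$, we also have
$$|\partial_\theta u|\le\varepsilon(\cosh r-1)\le\varepsilon\sinh r.$$
Therefore
$$|\nabla u|^2\le(1+\varepsilon w)^2+\varepsilon^2\le(1+\varepsilon^2)(1+w)^2<9 .$$
In particular, $u$ varies by at most $L$ on each tile. Integrating the gradient bound along the projection of a path from $x$ to $\gamma x$, and using (2), gives
$$u(\gamma o)\le\sqrt{1+\varepsilon^2}\;d_\Sigma(x,\gamma x)\qquad(\gamma\in\Gamma). \tag{4}$$

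**Step 2: the growth of the sublevel sets.** For $t\geq0$, the set $\Omega_t=\{u\le t\}$ has the form $\{r\le\rho(t,\theta)\}$, where $\partial_t\rho=1/(1+\varepsilon w(\rho,\theta))$. Put
$$V(t)=2\pi+\operatorname{area}\Omega_t=\int_0^{2\pi}\cosh\rho\,d\theta,\qquad W(t)=V(t)+\varepsilon\Big(2\pi+\int_{\Omega_t}w\,dA\Big).$$
Differentiating in $t$,
$$V'\ \le\ W'=\int_0^{2\pi}(1+\varepsilon w)\,\sinh\rho\;\partial_t\rho\,d\theta=\int_0^{2\pi}\sinh\rho\,d\theta\ \le\ V. \tag{5}$$

Let $t\ge L$. From $V'\le V$ we get $V(t-L)\ge e^{-L}V(t)$. The tiles that meet $\Omega_{t-L}$ cover it and lie in $\Omega_t$, and $w$ has mean $\bar w$ on each of them. So
$$2\pi+\int_{\Omega_t}w\,dA\ \ge\ 2\pi+\bar w\operatorname{area}\Omega_{t-L}\ \ge\ \bar w\,V(t-L)\ \ge\ \varepsilon V(t).$$
Together with (5), this gives
$$W\ \ge\ (1+\varepsilon^2)V\ \ge\ (1+\varepsilon^2)W'\qquad(t\ge L).$$
Hence $\operatorname{area}\Omega_t\le W(t)\le Ce^{t/(1+\varepsilon^2)}$ for some constant $C$.

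**Step 3: counting.** If $d_\Sigma(x,\gamma x)\le R$, then (4) shows that the tile $\gamma D$ lies in $\Omega_t$ for $t=\sqrt{1+\varepsilon^2}\,R+L$. Comparing areas, the number of such $\gamma$ is $O\big(e^{R/\sqrt{1+\varepsilon^2}}\big)$. This proves (3), and with it Theorem A. ∎

## 3. Proof of Theorem B

From now on $\Sigma$ is negatively curved. By compactness of $S$, its curvature is bounded above by a negative constant. We use the same letter for a vector in $T^1S$ and a lift to $T^1\Sigma$, and write $v^\pm=c_v(\pm\infty)$. The notation $A\asymp B$ means that $A/B$ stays between two positive constants.

### Classical facts

Besides (1), Birkhoff's ergodic theorem, and Lebesgue's theorem that a monotone function has a finite derivative almost everywhere, we use three standard facts.

**(F1) Morse lemma** [BH, Chapter III.H]. The inclusion $\Sigma\to\mathbb H^3$ is a quasi-isometric embedding, and it identifies the circle $\partial\Sigma$ with $\Lambda$. Each geodesic segment or ray of $\Sigma$ lies within a uniform distance of the geodesic of $\mathbb H^3$ with the same endpoints.

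**(F2) Patterson–Sullivan construction** [Su, Ro]. There are $\Gamma$-equivariant families $(\mu_x)_{x\in\Sigma}$ and $(\nu_x)_{x\in\mathbb H^3}$ of finite measures with support $\Lambda$ such that
$$\frac{d\mu_x}{d\mu_y}(\xi)=e^{-h\beta^\Sigma_\xi(x,y)},\qquad \frac{d\nu_x}{d\nu_y}(\xi)=e^{-\delta\beta_\xi(x,y)}.$$
Here $\beta_\xi(x,y)=\lim_{z\to\xi}\big(d(x,z)-d(y,z)\big)$, and $\beta^\Sigma$ is defined in the same way from $d_\Sigma$.

Fix $o\in\Sigma$. In the coordinates $(v^-,v^+,\text{time})$, the lift of the ergodic measure $m$ is equivalent to $\mu_o\otimes\mu_o\otimes dt$. In particular $m$ has full support, so $m$-almost every forward orbit is dense in $T^1S$.

**(F3) Anosov closing lemma** [KH, Chapter 18]. There are $\eta,T_0>0$ with the following property. Suppose that $t\ge T_0$ and $\operatorname{dist}(v,\phi_tv)<\eta$ in $T^1S$. Then there are $v'\in T^1S$ and $\ell>0$ with $\phi_\ell v'=v'$ such that, for suitable lifts,
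$$d_\Sigma\big(c_v(0),c_{v'}(0)\big)\le1,\qquad d_\Sigma\big(c_v(t),c_{v'}(\ell)\big)\le1 .$$
We need (F3) only to show that proportional spectra give equality.

### The defect cocycle

For $k>0$, put
$$f(v,t)=f_k(v,t)=a(v,t)-kt\qquad(v\in T^1S,\ t\ge0).$$
This function is continuous, and $|f(v,t)|\le(1+k)t$. By (F1) and the triangle inequality, there is a constant $K\ge 0$ such that
$$f(v,s)+f(\phi_sv,t)-K\ \le\ f(v,s+t)\ \le\ f(v,s)+f(\phi_sv,t). \tag{6}$$

**Lemma 1.** *For each $k>0$, the following are equivalent:*

* *(a) $f_k(v,\cdot)$ is bounded for some $v$ with dense forward orbit;*
* *(b) $d-k\,d_\Sigma$ is bounded on $\Sigma\times\Sigma$;*
* *(c) $\ell_M=k\ell_\Sigma$.*

*Proof.* (a)⇒(b). By (6), $|f(\phi_sv,t)|\le2\sup|f(v,\cdot)|+K$ for all $s,t\ge0$. By density and continuity, $f$ is bounded on $T^1S\times[0,\infty)$. This is (b).

(b)⇒(c). Apply (b) to the pair $(x,\gamma^nx)$, divide by $n$, and let $n\to\infty$.

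(c)⇒(a). Suppose that $\phi_\ell v'=v'$. Then (c) says that $f(v',n\ell)/n\to0$. By (6),
$$f(v',\ell)-K\le f(v',n\ell)/n\le f(v',\ell),$$
so $0\le f(v',\ell)\le K$. By (F3), and the trivial bound for $t<T_0$, there is therefore a constant $C$ such that $|f(v,t)|\le C$ whenever $\operatorname{dist}(v,\phi_tv)<\eta$.

Now let $v$ have dense forward orbit. Choose $T_1$ so that the open $\eta$-balls about the points $\phi_sv$, $0\le s\le T_1$, cover $T^1S$. Given $t\ge T_1$, pick $s\le T_1$ with $\operatorname{dist}(\phi_sv,\phi_tv)<\eta$. Then
$$|f(v,t)|\le|f(v,s)|+|f(\phi_sv,t-s)|+K\le(1+k)T_1+C+K.\qquad∎$$

### The defect as a difference quotient

For $v\in T^1_x\Sigma$, let $J(v)\subset\Lambda$ be the open arc of endpoints of the rays of $\Sigma$ that leave $x$ at an acute angle to $v$.

**Lemma 2.** *Let $v\in T^1_x\Sigma$. The arcs $J(\phi_tv)$ contain $v^+$ and shrink to it as $t\to\infty$. For $t>0$,*
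$$\mu_x\big(J(\phi_tv)\big)\asymp e^{-ht},\qquad \nu_x\big(J(\phi_tv)\big)\asymp e^{-\delta a(v,t)}.$$

*Proof.* Clearly $v^+\in J(\phi_tv)$. Put $y=c_v(t)$ and let $\xi\in J(\phi_tv)$. The angle at $y$ between $x$ and $\xi$ is obtuse. By comparison with constant negative curvature, $y$ lies within a uniform distance of the ray $[x,\xi)$ of $\Sigma$. This shows that the arcs shrink to $v^+$.

By (F1), $y$ also lies within a uniform distance of the ray $[x,\xi)$ of $\mathbb H^3$. Hence
$$\beta^\Sigma_\xi(x,y)=t+O(1),\qquad \beta_\xi(x,y)=a(v,t)+O(1).$$
By (F2), it remains to see that $\mu_y(J(v'))\asymp1$ and $\nu_y(J(v'))\asymp1$, uniformly over $y\in\Sigma$ and $v'\in T^1_y\Sigma$. This holds for $v'$ near any given vector, because $y$ then stays in a bounded set and $J(v')$ contains a fixed open arc. It holds everywhere by equivariance and the compactness of $T^1S$. ∎

**Lemma 3.** *Let $k=h/\delta$. For $m$-almost every $v$, either $f_k(v,\cdot)$ is bounded or $f_k(v,t)\to+\infty$.*

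*Proof.* By Lemma 2, $\mu_o$ and $\nu_o$ have no atoms. Since $\mu_o$ has full support, we may parametrize the circle $\Lambda$ by $\mu_o$-length. In this parameter the distribution function of $\nu_o$ is monotone, so it has a finite derivative $q(\xi)\geq0$ at $\mu_o$-almost every $\xi$. At such a point, $\nu_o(J)/\mu_o(J)\to q(\xi)$ as arcs $J\ni\xi$ shrink to $\xi$.

By (F2), $q(v^+)$ exists for $m$-almost every $v$. A change of base point changes the measures by bounded factors. So Lemma 2 gives, with constants independent of $t$,
$$e^{-\delta f_k(v,t)}=\frac{e^{-\delta a(v,t)}}{e^{-ht}}\ \asymp\ \frac{\nu_o(J(\phi_tv))}{\mu_o(J(\phi_tv))}\ \longrightarrow\ q(v^+).$$
If $q(v^+)>0$, then $f_k(v,\cdot)$ is bounded. If $q(v^+)=0$, then $f_k(v,t)\to+\infty$. ∎

### Conclusion

*Proof of Theorem B.* Suppose that $\ell_M=k\ell_\Sigma$. By Lemma 1, $d-k\,d_\Sigma$ is bounded. The definitions then give $I=k$ and $h=k\delta$, so $h=I\delta$.

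Suppose instead that the spectra are not proportional. We show that $h<I\delta$. Take $k=h/\delta$ and $f=f_k$. Almost every forward orbit is dense, so Lemma 1 shows that $f(v,\cdot)$ is unbounded for almost every $v$. By Lemma 3, $f(v,t)\to+\infty$ almost everywhere. Hence, for some $T>0$, the closed set
$$E=\{v\in T^1S:\ f(v,t)\ge K+1\ \text{ for all }t\ge T\}$$
has positive measure.

Choose $v\in E$ that satisfies (1) and whose orbit spends asymptotic proportion $m(E)$ of its time in $E$. Put $t_0=0$, and let $t_{n+1}$ be the first time $t\ge t_n+T$ at which $\phi_tv\in E$. During $[0,t_n]$ the orbit spends time at most $nT$ in $E$, so $\liminf n/t_n\ge m(E)/T$. By (6) and the definition of $E$,
$$f(v,t_{n+1})\ \ge\ f(v,t_n)+(K+1)-K.$$
Thus $f(v,t_n)\ge n$, and
$$I-\frac h\delta=\lim_{n\to\infty}\frac{f(v,t_n)}{t_n}\ \ge\ \frac{m(E)}T>0 .\qquad∎$$

*Proof of Corollary C.* If $h=\delta$, then Theorem B gives $I\ge1$. Since $a(v,t)\le t$, formula (1) forces $a(v,t)=t$ for each $t$ and almost every $v$. By continuity and full support, this holds for every $v$. So every geodesic of $\Sigma$ is a geodesic of $\mathbb H^3$.

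The disk $\Sigma$ is the union of its geodesics through one point, so it is a totally geodesic plane. The group $\Gamma$ preserves this plane and is therefore Fuchsian. The converse is clear. ∎
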